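\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Mean curvature prescribed by a non-gradient field]{The vectorial prescribed mean curvature problem for a non-gradient vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed Riemannian manifold of dimension $n\geq 3$, we look for an integral varifold whose mean curvature vector is the normal part of a given vector field. We prove that a solution exists for an open dense set of vector fields, both in $C^\infty$ and in $W^{1,p}$ with $n/2<p<n$. No variational structure, barrier or smallness is assumed. An example shows that some vector fields have to be excluded.
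\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{main}
H=v^\perp
\end{equation}
for a hypersurface without boundary in a closed $n$-dimensional Riemannian manifold $(M,g)$. Here $H$ is the mean curvature vector and $v^\perp$ is the normal component of a given vector field $v$. The equation says that surface tension balances an external force, and it describes the steady states of mean curvature flow with a transport term. If $v=\nabla\rho$, the solutions are the critical points of the weighted area $\int e^\rho\,d\mathcal H^{n-1}$. For a general $v$ no such functional is available.

The existence theory for closed hypersurfaces rests mostly on the min-max method. We mention Pitts \cite{Pi} and Guaraco \cite{Gu} for minimal hypersurfaces, and Zhou--Zhu \cite{ZZ1,ZZ2} and Bellettini--Wickramasekera \cite{BW} for a prescribed scalar mean curvature. Tonegawa and Tsukamoto \cite{TT} studied \eqref{main} as the limit of the Allen--Cahn equation with an advection term. They obtained a non-zero integral varifold solution when $v=\nabla\rho$ with $\rho\in W^{2,p}$, $p>n/2$, and asked in \cite[Section 5]{TT} whether the restriction to gradients can be removed.

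Without a functional, the results known to us need a boundary condition, a barrier or a nearby solution. Andersson--Metzger \cite{AM} and Eichmair \cite{Ei} solved the related equation of marginally trapped surfaces between barriers. Tsukamoto \cite{Ts} solved the Dirichlet problem for \eqref{main} near a minimal graph when $v$ is small.

In this paper we answer the question of \cite{TT} for $n\geq3$. The gradient condition cannot simply be dropped, since there are constant fields on a flat torus with no solution (Proposition \ref{torus}). It can, however, be replaced by an open and dense condition on every closed manifold (Theorem \ref{thmA}). More precisely, there is a linear inequality $\cL X\geq0$ for an auxiliary vector field $X$ such that, whenever it has no non-zero solution, \eqref{main} has a piecewise smooth solution with real multiplicities (Theorem \ref{thmB}). The inequality turns out to be very rigid (Theorem \ref{thmC}).

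The proof uses the fact that \eqref{main} is linear in the varifold. We join a large number of solutions with boundary along small $(n-2)$-spheres, and choose their multiplicities and the shapes of the spheres so that the boundary forces cancel. Most of the pieces are microscopic. They behave like an elastic medium, in the sense that they satisfy an inequality of Korn type (Theorem \ref{korn}), and they absorb every rapidly oscillating force. The remaining force is cancelled by closed hypersurfaces with many small holes. The Hahn--Banach theorem shows that this can fail only if $\cL X\geq0$ has a non-zero solution.

Several ideas come from elsewhere. The duality between positive stresses and expansive motions is that of tensegrity frameworks \cite{RW}, and it is also close to Sullivan's construction of cycles \cite{Su}. The transmission of forces through small necks is familiar from doubling constructions \cite{Ka}, and the effect of many small holes from \cite{CM}.

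Section 2 contains the assumptions and the statements. In Section 3 we study the inequality $\cL X\geq0$. In Section 4 we construct the pieces and prove the Korn-type estimate. They are assembled in Section 5, and Section 6 has some concluding remarks.

\section{Assumptions and main results}

\subsection{Assumptions}
Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\geq3$, and
\[
m:=n-1,\qquad \frac n2<p<n,\qquad q:=\frac{p(n-1)}{n-p}>m .
\]
The field $v$ is smooth unless stated otherwise. We identify vectors with covectors and write $a\odot b:=\frac12(a\otimes b+b\otimes a)$ and $t_-:=\max\{-t,0\}$. For a vector field $X$, let $EX$ be the symmetric part of $\nabla X$, and define
\begin{equation}\label{defL}
\cL X:=(\dv X)\,g-EX+v\odot X .
\end{equation}
A non-zero $X\in L^1(M;TM)$ is an \emph{obstruction} if $\cL X$ is non-negative definite in the sense of distributions. We say that $v$ is \emph{exceptional} if an obstruction exists. We shall use that a set of vector fields on which $\|X\|_{L^1}+|EX|(M)$ is bounded is precompact in $L^1$ \cite[Chapter II]{Te}.

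\subsection{The associated varifolds}
If $S$ is a tangent hyperplane with unit normal $\nu$, then $\cL X(\nu,\nu)=\dv_SX+S^\perp(v)\cdot X$. Hence a rectifiable $m$-varifold $V$ (see \cite{Al}) has generalized mean curvature $H_V=v^\perp$ if and only if
\begin{equation}\label{weak}
\int\cL X(\nu,\nu)\,dV=0\qquad\text{for all smooth }X .
\end{equation}

A \emph{face} is a compact connected two-sided embedded hypersurface $F$ with boundary, of class $W^{2,q}$, which satisfies \eqref{main}. We write $\nu_F$ for its unit normal and $\tau_F$ for its outer conormal. A \emph{network} is a finite non-empty family of faces with weights $\theta_F>0$, together with finitely many closed $(n-2)$-dimensional submanifolds called \emph{junctions}. We require that each boundary component of a face is attached to one junction, with which it coincides, and that
\begin{equation}\label{balance}
\sum_{F\text{ attached to }\Gamma}\theta_F\,\tau_F=0\qquad\text{along each junction }\Gamma .
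\end{equation}
Faces may cross or overlap. By the divergence theorem, $V:=\sum_F\theta_F|F|$ satisfies \eqref{weak}, where $|F|$ is the unit density varifold of $F$. It is integral if the weights are integers.

\subsection{Main theorems}
\begin{theo}\label{thmA}
There is an open dense set $\mathcal U\subset W^{1,p}(M;TM)$ such that, for every $v\in\mathcal U$, there exists a non-zero integral varifold $V$ in $M$ with
\[
H_V(x)=(T_x\|V\|)^\perp(v(x))\qquad\text{for $\|V\|$ a.e. }x .
\]
The varifold is given by a network with integer weights. The smooth elements of $\mathcal U$ form an open dense subset of $C^\infty(M;TM)$.
\end{theo}

It is derived from the next two theorems.

\begin{theo}\label{thmB}
For every smooth $v$ which is not exceptional, there exists a network with positive real weights.
\end{theo}

\begin{theo}\label{thmC}
The exceptional fields form a closed nowhere dense subset of $C^\infty(M;TM)$. If $n\geq4$, then for a residual set of smooth metrics no smooth field is exceptional.
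\end{theo}

Thus, for a generic metric in dimension $n\geq4$, every smooth field admits a rectifiable solution. The following example shows that $\mathcal U$ cannot be the whole space in general.

\begin{prop}\label{torus}
Let $M=\R^n/\mathbb Z^n$ be the flat torus and let $v$ be constant with rationally independent components. Then no non-zero rectifiable varifold satisfies \eqref{weak}.
\end{prop}
\begin{proof}
The choice $X=v$ shows that $v^\perp=0$ almost everywhere. The choice $X=\phi v$ then gives $\int v\cdot\nabla\phi\,d\|V\|=0$ for all $\phi$. So all non-constant Fourier coefficients of $\|V\|$ vanish, and $\|V\|$ is a multiple of the Lebesgue measure.
\end{proof}

\section{The exceptional vector fields}

We first describe how the absence of an obstruction will be used. Take a coordinate ball in which $g$ is close to the Euclidean metric and an ellipsoid $\Sigma$ in it. Let $\phi\geq0$ be smooth and compactly supported in the set of $a\in\R^n$ for which $\Sigma+a$ stays in the ball. We call
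\begin{equation}\label{defG}
G(X):=\int\phi(a)\int_{\Sigma+a}\cL X(\nu,\nu)\,d\mathcal H^m\,da
\end{equation}
a \emph{test functional}. The inner integral equals $\int_{\Sigma+a}(v^\perp-H)\cdot X$, so $G$ is continuous on $L^1$.

\begin{lemm}\label{test}
Suppose that $v$ is not exceptional, and let $\mathcal X\subset L^1\setminus\{0\}$ be compact. Then there are test functionals $G_1,\dots,G_J$ and $c_0>0$ such that $\sum_jG_j(X)_-\geq c_0$ for all $X\in\mathcal X$.
\end{lemm}
\begin{proof}
By compactness, it suffices to show that $\cL X\geq0$ if $G(X)\geq0$ for all $G$. The number $G(X)$ is the pairing of the distribution $\cL X$ with a smooth tensor. Fix a constant covector $\xi$ in the chart. Let $\Sigma$ collapse to a doubly covered disc in $\ker\xi$, and then shrink to the origin. After division by the Euclidean area of $\Sigma$, the tensor converges in $C^\infty$ to $\phi\,\xi\otimes\xi$ times a positive function independent of $\phi$. Hence $\cL X(\xi,\xi)\geq0$ for every $\xi$.
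\end{proof}

For the rest of this section $X$ is an obstruction. Mollify $X$ in charts, using a partition of unity. By Friedrichs' lemma we obtain smooth fields $X_j\to X$ in $L^1$ and functions $h_j\geq0$, with $h_j\to0$ in $L^1$, such that
\[
N_j:=\cL X_j+h_jg\geq0 .
\]
Put $\lambda_j:=\tr N_j$. Since $\tr\cL X=m\dv X+v\cdot X$, we have $\limsup\int\lambda_j\leq C\|X\|_{L^1}$ and
\begin{equation}\label{EX}
EX_j=\frac{\lambda_j}{m}\,g-N_j+v\odot X_j-\frac{v\cdot X_j}{m}\,g+o(1).
\end{equation}
Here and below $o(1)$ is meant in $L^1$. In particular,
\begin{equation}\label{BD}
|EX|(M)\leq C(1+\|v\|_{L^\infty})\|X\|_{L^1}.
\end{equation}
We write $\hat X:=X/|X|$, and $\tr^\perp$ for the trace over the hyperplane $\hat X^\perp$, and similarly for $X_j$.

\begin{lemm}\label{bounded}
We have $k_0:=\|X\|_{L^\infty}<\infty$, and
\begin{equation}\label{rankone}
N_j=\lambda_j\,\hat X_j\otimes\hat X_j+o(1)\qquad\text{on }\{|X_j|\geq k_0/2\}.
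\end{equation}
\end{lemm}
\begin{proof}
Let $\gamma:=1/(n-2)$. For a smooth field, $\tr^\perp\cL X=(n-2)\dv X+EX(\hat X,\hat X)$, and therefore
\[
\dv(|X|^\gamma X)=\gamma|X|^\gamma\tr^\perp\cL X .
\]
Integrating the divergence of $\min\{|X_j|/k,1\}^\gamma X_j$ over $M$, we obtain for $k>0$
\begin{equation}\label{trunc}
\int_{\{|X_j|<k\}}\Big(\frac{|X_j|}{k}\Big)^\gamma\tr^\perp N_j+\int_{\{|X_j|\geq k\}}\lambda_j\leq C\int_{\{|X_j|\geq k\}}|X_j|+o(1).
\end{equation}
Set $I(k):=\int_{\{|X|\geq k\}}|X|$. By \eqref{EX} and \eqref{trunc}, $\int_{\{|X_j|\geq k\}}|EX_j|\leq CI(k)+o(1)$.

Let $0<\eta<1$. Cover $M$ by coordinate cubes of side $c\eta$ and the set of directions by caps of radius $c\eta$. For each cube and cap, choose constant vectors $e_1,\dots,e_n$ of length at most one on the doubled cube, with determinant at least $c\eta^{m}$. We can arrange that $Y\cdot e_i\geq(1-\eta/4)|Y|$ whenever $Y$ points into the cap. The functions $u_i:=(X_j\cdot e_i-k)_+$ vanish where $|X_j|<k$ and satisfy $|\partial_{e_i}u_i|\leq|EX_j|+C|X_j|$. Where $X_j$ points into the cap and $|X_j|\geq(1+\eta)k$, they are all at least $\eta|X_j|/4$.

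We multiply the $u_i$ by a cut-off function and apply Gagliardo's inequality $\int\prod_i|w_i|^{1/m}\leq\prod_i\|\partial_iw_i\|_{L^1}^{1/m}$ in the basis $(e_i)$. Summing over the cubes and caps and letting $j\to\infty$, we find
\[
\|X\|_{L^{n/m}(\{|X|>(1+\eta)k\})}\leq C\eta^{-C}I(k).
\]
By H\"older's inequality, $I((1+2\eta)k)\leq C\eta^{-C}k^{-1/n}I(k)^{1+1/n}$. De Giorgi's iteration now gives $I(k)=0$ for large $k$.

It follows that $\limsup\|X_j\|_{L^\infty}\leq k_0$. With $k=2k_0$, \eqref{trunc} shows that $\int|X_j|^\gamma\tr^\perp N_j\to0$. Since $N_j\geq0$, we have
\[
|N_j-\lambda_j\hat X_j\otimes\hat X_j|\leq C(\lambda_j\tr^\perp N_j)^{1/2},
\]
and \eqref{rankone} follows from the Cauchy--Schwarz inequality.
\end{proof}

We need the following case of \cite[Theorem 2.1]{BKR}. If $\lambda\geq0$ is a Radon measure on an open subset of $\R^n$, $(a^{kl})$ is Borel, bounded and uniformly positive definite, and $\partial_k\partial_l(a^{kl}\lambda)=0$, then $\lambda\in L^{n/(n-1)}_{loc}$.

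\begin{theo}\label{rigidX}
There is a non-empty open set on which $X$ is smooth, does not vanish, and satisfies $\cL X=\lambda\,\hat X\otimes\hat X$ for a function $\lambda$.
\end{theo}
\begin{proof}
Let $\eta>0$ be small depending on $n$. Choose a Lebesgue point $x_0$ with $|X(x_0)|>(1-\eta)k_0$. Take a small chart around $x_0$ in which $g$ is within $\eta/10$ of the Euclidean metric, and let $e_0$ be the direction of $X(x_0)$.

Let $e$ be a constant unit vector with $|e-e_0|\leq\eta$. Where $X_j\cdot e>(1-4\eta)k_0$, we have $\hat X_j\cdot e\geq1-C\eta$ for large $j$. Since $1/m\leq1/2$, \eqref{EX} and \eqref{rankone} give $\partial_e(X_j\cdot e)\leq C+o(1)$ there. Hence
\[
u_e:=(X\cdot e-(1-4\eta)k_0)_+\quad\text{satisfies}\quad\partial_eu_e\leq C .
\]
Every neighborhood of $x_0$ contains a set of positive measure on which $u_e\geq\eta k_0$ for all such $e$. We integrate along segments ending in this set and use Fubini's theorem. For small $l>0$, this shows that at almost every point of the ball $B$ with center $x_0-le_0$ and radius $\eta l/10$, some $u_e$ is positive. Since $|X|\leq k_0$, we conclude that $|X-k_0e_0|\leq C\sqrt\eta\,k_0$ in $B$.

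Let $\lambda$ be the measure $\tr\cL X$, and regard $X$ as a one-form in the chart. Letting $j\to\infty$ in \eqref{EX} and \eqref{rankone}, we obtain in $B$
\[
\tfrac12(\partial_iX_l+\partial_lX_i)=\lambda A_{il}+Z_{il},\qquad|A-A_0|\leq C\sqrt\eta,\qquad A_0:=\tfrac1m\mathrm{Id}-e_0\otimes e_0 ,
\]
where $Z$ is linear in $X$ with smooth coefficients. The Saint-Venant operator
\[
S\mapsto\partial_i\partial_kS_{jl}+\partial_j\partial_lS_{ik}-\partial_i\partial_lS_{jk}-\partial_j\partial_kS_{il}
\]
annihilates symmetric gradients. Applied to $\lambda A_0$ and contracted with $A_0^{-1}$, it gives $(n-2)\nabla^2\lambda+\tr(A_0^{-1}\nabla^2\lambda)A_0$. This determines $\nabla^2\lambda$ because $n\geq3$. Thus a fixed linear combination of its components sends $\lambda A_0$ to $\Delta\lambda$, and we get
\begin{equation}\label{dd}
\partial_k\partial_l(a^{kl}\lambda+z^{kl})=0,\qquad|a-\mathrm{Id}|\leq C\sqrt\eta,\qquad z\in L^\infty .
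\end{equation}
If we add to $\lambda$ a large multiple of the Lebesgue measure, the new measure satisfies \eqref{dd} with $z=0$ and with coefficients obeying a bound of the same form. Hence $\lambda\in L^{n/(n-1)}_{loc}(B)$.

For small $\eta$, the Calder\'on--Zygmund estimate and a Neumann series improve this in finitely many steps to $\lambda\in L^{2n}_{loc}(B)$. By Korn's inequality, $X\in W^{1,2n}_{loc}\subset C^{0,1/2}_{loc}$. Then $X_j\to X$ locally uniformly, and \eqref{rankone} gives $\cL X=\lambda\hat X\otimes\hat X$. Now $a$ and $z$ are smooth functions of $(x,X)$. By the Schauder estimates for \eqref{dd}, $X\in C^{k,1/2}$ implies $\lambda\in C^{k,1/2}$, which in turn implies $X\in C^{k+1,1/2}$. So $X$ is smooth in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The set of exceptional fields is closed by \eqref{BD} and compactness in $L^1$. If $v$ is exceptional, Theorem \ref{rigidX} gives, on an open set,
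\begin{equation}\label{trans}
(\dv X)g-EX=0\ \text{ on }\hat X^\perp\times\hat X^\perp,\qquad|X|\,v\cdot e=2EX(\hat X,e)\ \text{ for }e\perp X .
\end{equation}
The first system does not involve $v$, and its symbol is
\[
Y\mapsto\big((\xi\cdot Y)g-\xi\odot Y\big)\big|_{\hat X^\perp}.
\]
A symmetric product of two vectors is never definite in dimension at least two. So the symbol is injective whenever $\xi$ is neither parallel nor orthogonal to $X$. In one of countably many fixed charts, we can therefore solve for $\partial_1X$ in terms of $x$, $X$ and $\partial_2X,\dots,\partial_nX$. The $(k+1)$-jet of $X$ at $x$ is then a smooth function of $x$ and of $n\binom{k+n}{n-1}$ parameters.

The second equation in \eqref{trans} determines $v$ from $X$ up to a term $cX$ with a scalar function $c$. Hence, at some point, the $k$-jet of $v$ lies in one of countably many smooth images of manifolds of dimension
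\[
n+n\tbinom{k+n}{n-1}+\tbinom{k+n}{n},
\]
and these images do not depend on $v$. For large $k$ this number is less than $n\binom{k+n}{n}$, the dimension of the space of $k$-jets at a point. Let $\mathcal W$ be a finite-dimensional space of smooth fields which realizes all $k$-jets at every point. By counting dimensions, for any $v$ the set of $w\in\mathcal W$ such that $v+w$ is exceptional has measure zero. This proves the first claim.

For the second claim, use coordinates in which $X=\partial_1$, so that $EX=\frac12\partial_1g$. As $n\geq3$, the first system in \eqref{trans} expresses $\partial_1g_{ab}$ for $a,b\geq2$ through $g$ and the $\partial_1g_{1i}$. The $n$ functions $g_{1i}$ and the $n$ coordinate functions remain free. So at some point the $k$-jet of $g$ lies in a $\sigma$-compact family depending on $(2n+o(1))\binom{k+n}{n}$ parameters as $k\to\infty$. If $n\geq4$, then $2n<n(n+1)/2$. The same argument shows that such metrics lie in a countable union of closed sets with empty interior.
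\end{proof}

\section{The faces and the Korn-type estimate}

\subsection{Junctions and forces}
Fix $s:=n+10$ and a small scale $r>0$. By \emph{the chart at} $x\in M$ we mean the map $y\mapsto\exp_x(ry)$ on $T_xM$. A vector field $W$ is written in this chart with the normalization that its value at the origin is $W(x)$.

A \emph{vertex} is a pair $z=(x,P)$, where $P\subset T_xM$ is a hyperplane, and we call $x$ its center. Let $\Sp_z$ be the unit sphere of $P$. Its normal plane at $\omega$ is $N_\omega=\R\omega\oplus P^\perp$. We write $H^s_z$ for the Sobolev space of normal fields on $\Sp_z$, with norm $\|\cdot\|_s$, and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. For small $\zeta\in H^{s+1}_z$, let $\Gamma_z(\zeta)\subset M$ be given in the chart at $x$ by $\omega\mapsto\omega+\zeta(\omega)$.

For a vector field $W$, let $W^\zeta_z(\omega)$ be the projection of $W(\omega+\zeta(\omega))$ to $N_\omega$ along the tangent space of $\Gamma_z(\zeta)$. Suppose that a face $F$ has the boundary components $\Gamma_{z_k}(\zeta_k)$, $1\leq k\leq K$. Its \emph{force} $f_{F,k}\in H^s_{z_k}$ is defined by
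\[
\int_{\Gamma_{z_k}(\zeta_k)}\tau_F\cdot W=r^{m-1}\la f_{F,k},W^{\zeta_k}_{z_k}\ra\qquad\text{for all }W .
\]
Then \eqref{balance} holds at a junction if and only if the weighted sum of the forces vanishes. We also have
\begin{equation}\label{fv}
\int_F\cL W(\nu_F,\nu_F)=r^{m-1}\sum_k\la f_{F,k},W^{\zeta_k}_{z_k}\ra .
\end{equation}
The same notation is used in $\R^n$. There $v=0$ and, unless stated otherwise, $r=1$.

\subsection{Perforated hypersurfaces}
\begin{lemm}\label{perf}
There is $\kappa_0=\kappa_0(n)>0$ with the following property. Let $\Sigma$ be a closed connected two-sided embedded hypersurface in $M$ or in $\R^n$. Then there are $c,C,r_0>0$, uniform over compact families of $\Sigma$, such that the following holds for $r<r_0$ and $\delta:=c\,r^{(m-1)/m}$.

Let $x_1,\dots,x_K\in\Sigma$ be $\delta/2$-separated and $2\delta$-dense. Let $z_k$ be a vertex with center within $\kappa_0r$ of $x_k$ and plane within the angle $\kappa_0$ of $T_{x_k}\Sigma$, and let $\|\zeta_k\|_{s+1}\leq\kappa_0$. Then there is a face $F$ with boundary $\bigcup_k\Gamma_{z_k}(\zeta_k)$ such that:
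\begin{enumerate}
\item $K\leq Cr^{1-m}$, $\|f_{F,k}\|_s\leq C$ and $f_{F,k}\cdot\omega\leq-1/2$;
\item the linearized Dirichlet problem on $F$ has trivial kernel, and the forces are continuous in $(\zeta_k)$ for the weak topologies;
\item $|F|\to|\Sigma|$ as varifolds when $r\to0$, uniformly in all the choices.
\end{enumerate}
\end{lemm}
\begin{proof}
We look for $F$ as the normal graph of a function $u$ over $\Sigma$, with the $K$ small discs bounded by the projections of the $\Gamma_{z_k}(\zeta_k)$ removed. The equation has the form
\[
a^{ij}(x,u,\nabla u)\nabla_{ij}u=h(x,u,\nabla u),
\]
where, for small $u$ and $\nabla u$,
\[
|a-g_\Sigma^{-1}|\leq C|\nabla u|^2+\Lambda|u|,\qquad|\partial_{\nabla u}a|\leq C|\nabla u|,\qquad|\partial_ua|+\|h\|_{C^1}\leq\Lambda .
\]
In this proof $C$ depends only on $n$, while $\Lambda$ may depend on $\Sigma$ and $v$. We choose in turn a small $\varepsilon=\varepsilon(n)$, numbers $\gamma,\kappa_0\ll\varepsilon$, a number $\Lambda_1\gg\Lambda$, and $r_0$. Define $\delta$ by $(3\delta)^m=\gamma r^{m-1}/\Lambda_1$. This gives the bound on $K$, and $\delta=O(r^{1/2})$.

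For $r/2\leq t\leq3\delta$ define an increasing function $\Psi$ by $\Psi(r/2)=0$ and
\[
\Psi'(t)=\gamma\Big(\frac rt\Big)^{m-1}\Big[1+\Big(\frac rt\Big)^{1/2}-\Big(\frac t{3\delta}\Big)^m\Big].
\]
Regard $\Psi$ as a radial function on $\R^m$, and put $Q:=\gamma t^{-1}(r/t)^{m-1/2}+\Lambda_1$. Then
\[
\Delta\Psi\leq-Q/2,\qquad(r/t)^{1/2}|\nabla^2\Psi|\leq CQ,\qquad\Psi\leq C\gamma\,r^{3/4}t^{1/4}.
\]

From now on $t(x)$ is the distance in $\Sigma$ from $x$ to the nearest $x_k$. Let $\mathcal C$ be the following convex set of functions with the prescribed boundary values. For each $x$, the $C^{2,1/2}$ norm on the ball of radius $t(x)/2$ about $x$, after this ball is rescaled to unit size, is at most $\varepsilon r^{3/4}t(x)^{1/4}$. For $u\in\mathcal C$ we have $|\nabla u|+t|\nabla^2u|\leq C\varepsilon(r/t)^{3/4}$.

The quantities $|\nabla u|^2$, $\Lambda|u|$ and $\Lambda t^2$ are all small compared with $(r/t)^{1/2}$. Hence, with the coefficients frozen at $u$, we have $a^{ij}\nabla_{ij}\Psi(t(x))\leq-Q/4$. At points with several nearest $x_k$ this holds in the barrier sense, since $\Psi(t(x))$ is a minimum of smooth supersolutions. The solution $w$ of the frozen Dirichlet problem therefore satisfies
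\[
|w|\leq C\kappa_0r+\Psi\leq C(\kappa_0+\gamma)r^{3/4}t^{1/4}.
\]
Since $\Lambda t^2\ll r^{3/4}t^{1/4}$, the scaled interior and boundary Schauder estimates \cite{GT} give $w\in\mathcal C$. Schauder's fixed point theorem yields a solution $u\in\mathcal C$. The bound on $\nabla u$ gives (3) and the sign in (1). Boundary regularity at the scale $r$ gives the $H^s$ bound.

The linearization at any element of $\mathcal C$ has first and zeroth order coefficients $c^i$ and $c^0$ with
\[
|c^i|\leq C\varepsilon^2t^{-1}(r/t)^{3/2}+\Lambda,\qquad|c^0|\leq C\Lambda\big(1+t^{-1}(r/t)^{3/4}\big).
\]
Thus $|c^i|\Psi'+|c^0|\Psi\leq C\varepsilon^2Q+C\Lambda\leq Q/8$. So $\Psi(t(x))$ is a positive strict supersolution, and the maximum principle holds. This shows that the kernel is trivial and that the solution in $\mathcal C$ is unique. The continuity follows from uniqueness and compactness.
\end{proof}

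\subsection{Ribbons}
In the rest of this section we work in $\R^n$. Let $\G$ be the space of vertices, with its invariant measure $dz$, and let $\G_d$ be the set of vertices with center in the ball $B_d$. Let $\mathcal F$ be the set of faces whose labelled boundary components are round spheres $\Gamma_{z_1}(0),\dots,\Gamma_{z_K}(0)$, and whose linearized Dirichlet problem has trivial kernel.

By the implicit function theorem in $H^{s+3/2}$, each $F\in\mathcal F$ persists, and is locally unique, under small changes of the $z_k$, the shapes $\zeta_k\in H^{s+1}$, the metric and $v$. The forces $f_{F,k}\in H^s$ depend smoothly on these data when each junction is described in its own frame. In particular, $F\mapsto(z_1,\dots,z_K)$ provides local coordinates on $\mathcal F$.

For a family $Y=(Y_z)$ with $Y_z\in H^{-s}_z$, put
\[
\ell_F(Y):=\sum_k\la f_{F,k},Y_{z_k}\ra .
\]
We call a Killing field $R$ of $\R^n$ a \emph{rigid motion}, and write $R^0$ for the family $(R^0_z)$. By \eqref{fv}, $\ell_F(R^0)=0$.

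A \emph{ribbon} is an element of $\mathcal F$ with $K=2$ and diameter less than $3$. Thin ribbons are obtained as follows. Let $z=(x,\nu^\perp)$. Move $x$ with velocity $a\nu+c$ and $\nu$ with velocity $-b$, where $b,c\perp\nu$ and $a>|b|$. The normal velocity of the sphere at $x+\omega$ is
\begin{equation}\label{w}
w=A\nu+B\omega,\qquad A:=a+b\cdot\omega>0,\qquad B:=c\cdot\omega .
\end{equation}
In a short time $t$ the sphere sweeps out a strip of width $O(t)$. The maximum principle holds on such a strip, with a quadratic barrier in the time parameter. Together with the Schauder estimates, it gives a minimal graph over the strip with zero boundary values and $C^1$ norm $O(t)$. This graph is a ribbon, and its conormal at $\Gamma_z(0)$ tends uniformly to $-w/|w|$ as $t\to0$.

\begin{lemm}\label{ribbon}
\begin{enumerate}
\item A smooth normal field on $\Sp_z$ which is orthogonal to $f_{F,1}$ for all ribbons $F$ with $z_1=z$ vanishes.
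\item If $Y\in L^1_{loc}(\G;H^{-s})$ and $\ell_F(Y)=0$ for almost all ribbons with $z_1\in\G_{10}$, then $Y=R^0$ on $\G_1$ for a rigid motion $R$.
\end{enumerate}
\end{lemm}
\begin{proof}
The Taylor expansions in $b$ of $(a+b\cdot y)^{-1}$, $(a+b\cdot y)^{-2}$ and $\log(a+b\cdot y)$ contain every power $(b\cdot y)^k$, $k\geq1$. So a distribution supported on the unit sphere of $\nu^\perp$ which annihilates one of these three families of functions of $y$ vanishes.

(1) Write the field as $\alpha\nu+\beta\omega$. Then $\int(A\alpha+B\beta)/|w|=0$ for all $a,b,c$. The terms of first and second order in $c$ give $\int B\beta/A=0$ and $\int B^2\alpha/A^2=0$. Hence $\alpha=\beta=0$.

(2) The Euclidean group acts transitively on the triples $(y,\nu,\omega)$, where $\nu,\omega$ are orthonormal and $y=x+\omega$, and it preserves the set of ribbons. After a convolution on the group, we may thus assume that $Y=\alpha\nu+\beta\omega$ is a smooth function of $(y,\nu,\omega)$. The normal trajectories of the motion \eqref{w} satisfy
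\[
\dot y=w,\qquad\dot\nu=-b,\qquad\dot\omega=(b\cdot\omega)\nu-(c-B\omega).
\]
For a thin ribbon, $\ell_F(Y)$ is the integral over $F$ of the tangential divergence of a smooth extension of $Y$ from the strip. Dividing by $t$ and letting $t\to0$, we get
\begin{equation}\label{finsler}
\int_{\Sp_z}\frac{w\cdot\dot Y+(m-1)\beta|w|^2}{|w|}=0 .
\end{equation}
The derivative $\dot Y$ is linear in $(a,b,c)$, so we may write
\[
\dot Y\cdot\nu=Ap_0+b\cdot p_1+c\cdot p_2,\qquad\dot Y\cdot\omega=Aq_0+b\cdot q_1+c\cdot q_2 ,
\]
with coefficients depending on $\omega$, and with $p_1,q_1$ taking values in $\nu^\perp$. Here $b\cdot p_1$ and $b\cdot q_1$ are the contributions of the rotation $\dot\nu=-b$, $\dot\omega=(b\cdot\omega)\nu$ at fixed $y$.

The first order term in $c$ of \eqref{finsler} is
\[
\int\big(c\cdot p_2+Bq_0+B\,b\cdot q_1/A\big)=0 .
\]
Subtracting the case $b=0$, we find $\int B\,q_1\cdot\nabla\phi=0$ for $\phi=\log(a+b\cdot y)$, and hence for all smooth $\phi$ on $\nu^\perp$. So $q_1$ is tangent to $\Sp_z$ and $\dv(Bq_1)=0$ on $\Sp_z$ for all $c$. At a given $\omega$, the choices $c\perp\omega$ show that $q_1=0$.

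The second order term has the form
\[
\int\big(h/A-B^2\,b\cdot p_1/(2A^2)\big)=0,
\]
with $h$ independent of $(a,b)$. Therefore $\int(h\phi+\frac12B^2p_1\cdot\nabla\phi)=0$ for all smooth $\phi$, which forces $p_1\cdot\omega=0$.

Taking $b\perp\omega$ in $q_1=0$, we see that $\beta$ does not depend on $\nu$. Here we use that $\nu$ ranges over a connected sphere, because $n\geq3$. Taking $b=\omega$, we see that $\dot\beta=\alpha$ and $\dot\alpha=-\beta$ along the rotation $\dot\omega=\nu$, $\dot\nu=-\omega$. Hence $\ddot\beta=-\beta$ along every great circle. It follows that $\beta=X(y)\cdot\omega$ and $\alpha=X(y)\cdot\nu$ for a smooth vector field $X$ on $B_7$.

We may now use $X$ as the extension of $Y$, and the limit becomes
\[
\int_{\Sp_z}\frac{|w|^2\dv_{\Sp_z}X+EX(w,w)}{|w|}=0 .
\]
The second order term in $c$ gives $\dv_{\Sp_z}X+2EX(\omega,\omega)-EX(\nu,\nu)=0$. In other words,
\[
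\tr EX+EX(\omega,\omega)-2EX(\nu,\nu)=0
\]
on $B_4$ for all orthonormal $\nu,\omega$. Exchanging $\nu$ and $\omega$ shows that $EX$ is a multiple of the identity, and then that $EX=0$.
\end{proof}

\subsection{The background}
A \emph{background} is a measure $\mu$ on $\mathcal F$ which is invariant under the Euclidean group, has a smooth density with respect to $dz_1\cdots dz_K$, and has compact support modulo translations. Finitely many values of $K$ may occur. It is \emph{balanced} if $\int\ell_F(Y)\,d\mu=0$ for all compactly supported $Y$.

Let $F(\zeta)$ be the perturbation of $F$ with boundary $\bigcup_k\Gamma_{z_k}(\zeta_{z_k})$. The \emph{stiffness operator} $\cK$ of $\mu$ is defined by
\[
\int_{\G}\la(\cK\zeta)_z,Y_z\ra\,dz=\int\frac{d}{dt}\Big|_{t=0}\sum_k\la f_{F(t\zeta),k},Y_{z_k}\ra\,d\mu(F).
\]
Up to terms of order zero, the derivative of the force is $(\partial_{\tau_F}\psi)\nu_F$, where $\psi$ is the Jacobi field on $F$ with boundary values $\zeta\cdot\nu_F$. The Dirichlet-to-Neumann map is smoothing between different boundary components. Hence
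\begin{equation}\label{K}
(\cK\zeta)_z=\mathcal D\zeta_z+\int k(z,z')\zeta_{z'}\,dz' .
\end{equation}
Here $k$ is a smoothing operator which depends smoothly on $(z,z')$, and $\mathcal D$ is a pseudodifferential operator on $\Sp_z$ which commutes with isometries. The principal symbol of $\mathcal D$ is $|\xi|\,\mathcal N$, where $\mathcal N(\omega)$ is the integral of $\nu_F\otimes\nu_F$ over the faces attached to $z$.

If $\mu$ is balanced, then differentiating \eqref{fv} with $W=R$ gives $\cK^*R^0=0$ for every rigid motion $R$. Define
\[
\osc_d(Y):=\inf_R\frac1{|\G_d|}\int_{\G_d}\|Y_z-R^0_z\|_{-s}\,dz .
\]

\begin{theo}\label{korn}
There is $d>13$ with the following property. For every $\eta>0$ there are a constant $C$ and a non-negative balanced background $\mu$, with $\mathcal N>0$ and with faces of diameter less than $d-10$, such that
\begin{equation}\label{kornflat}
\osc_1(Y)\leq\eta\osc_d(Y)+C\int_{\G_{10}}\|(\cK^*Y)_z\|_{-s-1}\,dz+C\int_{\{z_1\in\G_{10}\}}|\ell_F(Y)|\,d\mu
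\end{equation}
for all $Y\in L^1_{loc}(\G;H^{-s})$.
\end{theo}
\begin{proof}
Apply Lemma \ref{perf} to the unit sphere of $\R^n$, with round junctions in the tangent planes, and dilate by $1/r$. This gives $F_0\in\mathcal F$ whose forces satisfy $f\cdot\omega\leq-1/2$. Take a non-negative background which is concentrated near the orbit of $F_0$ and has positive density at $F_0$.

Its total force at a vertex is invariant under the stabilizer of that vertex. So it is a constant multiple of $\omega$, and the constant is negative. A flat unit disc belongs to $\mathcal F$ and has force $\omega$. Adding discs with a suitable positive density, we obtain a balanced background $\mu_0$, with stiffness operator $\cK_0$. Fix $d>13$ so that its faces have diameter less than $d-10$.

By unique continuation, $F_0$ is not tangent to the plane of a junction along the whole of that junction. Together with the discs and the invariance, this gives $\mathcal N>0$. Hence the operator $\mathcal D$ of $\mu_0$ is elliptic.

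We claim that, for some invariant set $\mathcal R$ of ribbons which is compact modulo translations, and some $C$,
\begin{equation}\label{korn0}
\osc_1(Y)\leq\frac\eta2\osc_d(Y)+C\int_{\G_{10}}\|\cK_0^*Y\|_{-s-1}+C\int_{\mathcal R\cap\{z_1\in\G_{10}\}}|\ell_F(Y)|\,dz_1dz_2 .
\end{equation}
Suppose not. After normalizing and subtracting rigid motions, we get a sequence $Y_i$ which is bounded in $L^1(\G_d;H^{-s})$ and has $\osc_1(Y_i)=1$. Moreover, $\cK_0^*Y_i\to0$ in $L^1(\G_{10};H^{-s-1})$, and $\ell_F(Y_i)\to0$ in $L^1$ on every compact set of ribbons with $z_1\in\overline{\G_{10}}$, restricted to $z_1\in\G_{10}$.

The kernel of $\mathcal D^*$ is finite-dimensional and consists of smooth fields. By Lemma \ref{ribbon}(1), the forces of finitely many ribbons separate its elements. So do their averages
\[
a_l(z)=\int\psi_l(z,z')f_{F(z,z'),1}\,dz'
\]
over nearby ribbons, for suitable smooth $\psi_l$. By invariance and a finite partition of unity, this can be done uniformly in $z$. Ellipticity then gives
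\[
\|Y_z\|_{-s}\leq C\|\mathcal D^*Y_z\|_{-s-1}+C\sum_l|\la a_l(z),Y_z\ra| .
\]
By \eqref{K}, $\mathcal D^*Y_z$ equals $(\cK_0^*Y)_z$ minus an integral operator with smooth kernel applied to $Y$. Likewise,
\[
\la a_l(z),Y_z\ra=\int\psi_l\,\ell_{F(z,z')}(Y)\,dz'-\int\psi_l\,\la f_{F(z,z'),2},Y_{z'}\ra\,dz' ,
\]
and the last term is such an operator. These integral operators are compact. Applying the estimate to $Y_i-Y_j$, we see that a subsequence converges in $L^1(\G_{10};H^{-s})$. The limit has $\osc_1=1$, which contradicts Lemma \ref{ribbon}(2). This proves \eqref{korn0}.

Now take a non-negative background on ribbons whose density is positive on $\mathcal R$. Balance it by adding discs with a density of either sign, and call the result $\mu_1$. Its stiffness operator annihilates rigid motions in the sense above, so
\[
\int_{\G_{10}}\|\cK_1^*Y\|_{-s-1}\leq C\osc_d(Y).
\]
For small $\varepsilon>0$, the background $\mu:=\mu_0+\varepsilon\mu_1$ is non-negative, has $\mathcal N>0$, and satisfies \eqref{kornflat}.
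\end{proof}

\section{Existence and integrality of the varifold}

\subsection{The background on the manifold}
Let $\G$ now be the space of vertices of $M$, with its natural measure $dz$. Divide it into finitely many cells of positive measure and diameter at most $r^2$. Choose a vertex in each cell, and write $[z]$ for the chosen vertex in the cell of $z$.

Let $\mathcal H^s$ be the direct sum of the spaces $H^s_z$ over the chosen vertices. Using a smooth local frame on each cell, we regard its elements as functions on $\G$ which are constant on cells, and we pair them by integration over $\G$. For $Y\in\mathcal H^{-s}$ put
\[
\|Y\|:=\int_\G\|Y_z\|_{-s}\,dz,\qquad\osc(Y):=\int_M\osc_1(Y;x)\,dx ,
\]
where $\osc_d(Y;x)$ is computed in the chart at $x$.

In this chart, let $R_x=R_x(Y)$ be the rigid motion given by the $L^2$ projection of $Y$ on $\G_1$. It depends linearly on $Y$ and attains $\osc_1(Y;x)$ up to a constant factor. We also have $\int_M|R_x|\leq C\|Y\|$, where $|\cdot|$ is a fixed norm on rigid motions.

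Charts at nearby points differ from rigid changes of coordinates by $O(r^2)$. Comparing the $R_x$ along chains of overlapping unit balls, we obtain
\begin{equation}\label{chain}
\int_M\osc_d(Y;x)\,dx\leq C_d\osc(Y)+Cr\|Y\| ,
\end{equation}
where $C_d$ depends only on $n$ and $d$. We fix $d$ and $\mu$ as in Theorem \ref{korn}, with $\eta=1/(2C_d)$. Unless stated otherwise, constants below depend only on $M,g,v$ and $\mu$.

The measure $\mu$ is the product of the Lebesgue measure, for the first center, with a rotation invariant measure. It therefore defines a measure $\mu_r$ on pairs consisting of a point $x\in M$ and a flat face $F\subset T_xM$ whose first center is the origin. The chart at $x$ sends the vertices of $F$ to vertices $z_k\in\G$.

Let $\kappa>0$ be small, and let $\zeta\in\mathcal H^{s+1}$ satisfy $\|\zeta_z\|_{s+1}\leq\kappa$ for all $z$. For small $r$, the implicit function theorem turns $F$ into a face $F(\zeta)$ in $M$ with boundary $\bigcup_k\Gamma_{[z_k]}(\zeta_{[z_k]})$. By local uniqueness and compactness, only finitely many different faces arise. For $\vartheta\in L^\infty(\mu_r)$ with $|\vartheta|\leq\kappa$, define the total force $\Phi(\vartheta,\zeta)\in\mathcal H^s$ by
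\[
\la\Phi(\vartheta,\zeta),Y\ra:=\int(1+\vartheta)\sum_k\la f_{F(\zeta),k},Y_{[z_k]}\ra\,d\mu_r .
\]
Let $\ell_F(Y)$ now denote the inner sum at $\zeta=0$, and let $\cK_r:=\partial_\zeta\Phi(0,0)$. The linear part of $\Phi$ is
\[
\mathcal A(\vartheta,\zeta;Y):=\int\vartheta\,\ell_F(Y)\,d\mu_r+\la\cK_r\zeta,Y\ra .
\]
We write $\mathcal S(Y)$ for its supremum over $|\vartheta|\leq1$ and $\sup_z\|\zeta_z\|_{s+1}\leq1$. Thus
\[
\mathcal S(Y)=\int|\ell_F(Y)|\,d\mu_r+\int_\G\|(\cK_r^*Y)_z\|_{-s-1}\,dz .
\]

\begin{lemm}\label{transfer}
For small $r$ and all $Y\in\mathcal H^{-s}$,
\begin{equation}\label{kornM}
|\la\Phi(0,0),Y\ra|\leq Cr\|Y\|,\qquad\osc(Y)\leq C\mathcal S(Y)+Cr\|Y\| .
\end{equation}
\end{lemm}
\begin{proof}
In the chart at any point, the rescaled metric, the rescaled field $v$ and the density of $\mu_r$ differ from the flat data by $O(r)$ in every $C^k$ norm. Replacing $z$ by $[z]$ moves a vertex by $O(r)$ in the chart. By smooth dependence, the forces and the two parts of the stiffness operator in \eqref{K} differ from the flat ones by $O(r)$. The first inequality follows because $\mu$ is balanced.

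The operator $\mathcal D$ is the same at all vertices, the kernel $k$ is smooth, and $Y$ is constant on cells. So the flat expression $\cK^*Y$ agrees with $\cK_r^*Y$, and the flat $\ell_F(Y)$ with the present one, up to errors whose local integrals are at most $Cr$ times a local integral of $\|Y_z\|_{-s}$. Apply \eqref{kornflat} in the chart at $x$ and integrate over $x\in M$. By \eqref{chain} and the choice of $\eta$, the term with $\osc_d$ is absorbed.
\end{proof}

The nonlinear part of $\Phi$ has to be estimated by $\osc(Y)$, which can be much smaller than $\|Y\|$. For this purpose we let the rigid part of $Y$ follow the deformed junctions. For a chosen vertex $z$ with center $x$, put
\[
\tilde Y_z:=Y_z+(R_x)^{\zeta_z}_z-(R_x)^0_z .
\]
Then $\|\tilde Y-Y\|\leq C\kappa\|Y\|$. Hence, for small $\kappa$, the map $Y\mapsto\tilde Y$ is a linear bijection of $\mathcal H^{-s}$.

\begin{lemm}\label{remainder}
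The remainder $\mathcal Q(\vartheta,\zeta;Y):=\la\Phi(\vartheta,\zeta),\tilde Y\ra-\mathcal A(\vartheta,\zeta;Y)$ satisfies
\[
|\mathcal Q(\vartheta,\zeta;Y)|\leq C\kappa^2\osc(Y)+Cr\|Y\| .
\]
\end{lemm}
\begin{proof}
Fix a face with base point $x$ and let $R:=R_x$, regarded as a vector field near $x$. At the $k$-th vertex of the face, with center $x_k$, we have
\[
\tilde Y=R^\zeta+(Y-R^0)+\big[(R_{x_k}-R)^\zeta-(R_{x_k}-R)^0\big].
\]
Consider $\Theta_F(\zeta):=\sum_k\la f_{F(\zeta),k},\tilde Y_{[z_k]}\ra$. By \eqref{fv}, the contribution of $R^\zeta$ is $r^{1-m}\int_{F(\zeta)}\cL R(\nu,\nu)$. We have $\cL R=O(|R|)$, and the face has area $O(r^m)$. So this contribution is $O(r|R|)$, together with its first two derivatives in $\zeta$.

The other contributions, and their first two derivatives, are bounded by
\[
C\sum_k\big(\|Y_{[z_k]}-R^0\|_{-s}+|R_{x_k}-R|+r|R|\big).
\]
By \eqref{chain}, the $C^2$ norm of $\Theta_F$ therefore has $\mu_r$-integral at most $C\osc(Y)+Cr\|Y\|$.

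Now expand $\la\Phi(\vartheta,\zeta),\tilde Y\ra=\int(1+\vartheta)\Theta_F(\zeta)\,d\mu_r$ at $(\vartheta,\zeta)=(0,0)$. The second order remainder obeys the claimed bound. The constant term is $\la\Phi(0,0),Y\ra$. The linear term is $\mathcal A$ plus the pairing of $\Phi(0,0)$ with the derivative of $\tilde Y$. Both terms containing $\Phi(0,0)$ are $O(r\|Y\|)$ by \eqref{kornM}.
\end{proof}

We fix $\kappa\leq\min\{\kappa_0,1/2\}$ so small that the above applies and that Lemmas \ref{transfer} and \ref{remainder} give
\begin{equation}\label{gap}
\kappa\,\mathcal S(Y)-|\mathcal Q(\vartheta,\zeta;Y)|\geq c_1\osc(Y)-C_1r\|Y\|
\end{equation}
with constants $c_1,C_1>0$ independent of $r$.

\subsection{The macroscopic faces}
Let $G$ be a test functional, given by $\Sigma$ and $\phi$ as in \eqref{defG}. Choose a maximal $\delta$-separated set $\{x_k\}\subset\Sigma$, with $\delta$ as in Lemma \ref{perf}. Distribute $a$ according to $\phi(a)\,da$. Given $a$, let $z_k$ have center $x_k+a$, and let the planes of the $z_k$ be independent and uniformly distributed within the angle $\kappa_0/2$ of the tangent planes of $\Sigma+a$. The distribution of each $z_k$ in $\G$ has a density which is bounded independently of $r$.

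Round $a$ to a grid of size $r^2$. Lemma \ref{perf}, applied to the corresponding translate of $\Sigma$, gives a face $F(\zeta)$ with boundary $\bigcup_k\Gamma_{[z_k]}(\zeta_{[z_k]})$. Again only finitely many faces arise. Give them the above distribution multiplied by $r^m$, and let $\Phi_G(\zeta)\in\mathcal H^s$ be their total force. By Lemma \ref{perf}(1),(3) and \eqref{fv}, we have
\begin{equation}\label{macro}
|\la\Phi_G(\zeta),Y\ra|\leq C_G\,r\|Y\|,\qquad r^{-1}\la\Phi_G(\zeta),W^\zeta\ra\to G(W)\quad(r\to0)
\end{equation}
for each smooth vector field $W$, uniformly in $\zeta$.

\begin{lemm}\label{limit}
There is a compact set $\mathcal X\subset L^1(M;TM)\setminus\{0\}$ with the following property. Let $r_i\to0$, $\|Y_i\|=1$ and $\osc(Y_i)\leq C_1r_i/c_1$, and let $\zeta_i$ be any shapes as above. Then there are a subsequence and $X\in\mathcal X$ such that $r_i^{-1}\la\Phi_G(\zeta_i),\tilde Y_i\ra\to G(X)$ for every test functional $G$.
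\end{lemm}
\begin{proof}
Patch the rigid motions $R_x(Y_i)$ together with a partition of unity at the scale $r_i$, and call the resulting vector field $X_i$. Neighboring rigid motions differ by at most the local oscillation of $Y_i$ plus $Cr_i|R_x|$. Hence
\[
\|X_i\|_{L^1}\leq C,\qquad\|EX_i\|_{L^1}\leq Cr_i^{-1}\osc(Y_i)+C\leq C .
\]
For smooth $W$ we have $\tilde Y_i-W^{\zeta_i}=(Y_i-R_x^0)+(R_x-W)^{\zeta_i}$. By the equivalence of norms on rigid motions,
\begin{equation}\label{approx}
\|\tilde Y_i-W^{\zeta_i}\|\leq C\|X_i-W\|_{L^1}+o(1).
\end{equation}
The choice $W=0$ bounds $\|X_i\|_{L^1}$ from below. So a subsequence of $X_i$ converges in $L^1$ to an element $X$ of a fixed compact set
\[
\mathcal X=\{C^{-1}\leq\|X\|_{L^1}\leq C,\ |EX|(M)\leq C\}.
\]
The claim follows from \eqref{macro} and \eqref{approx} by letting $W\to X$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
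Take $G_1,\dots,G_J$ and $c_0$ from Lemma \ref{test} for the set $\mathcal X$ of Lemma \ref{limit}. Put $\Phi_j:=\Phi_{G_j}$ and $T:=2C_1/c_0$. Let $\mathcal B$ be the set of triples $(\vartheta,\zeta,t)$ with $|\vartheta|\leq\kappa$, $\sup_z\|\zeta_z\|_{s+1}\leq\kappa$ and $t\in[0,T]^J$. It is convex, and it is compact and metrizable in the weak$^*$ topology.

To $(\vartheta,\zeta,t)\in\mathcal B$ we associate the convex set of all $(\vartheta',\zeta',t')\in\mathcal B$ such that
\begin{equation}\label{lin}
\mathcal A(\vartheta',\zeta';Y)+\sum_jt_j'\la\Phi_j(\zeta),\tilde Y\ra+\mathcal Q(\vartheta,\zeta;Y)=0\qquad\text{for all }Y\in\mathcal H^{-s},
\end{equation}
where $\tilde Y$ is formed with $\zeta$.

We claim that this set is non-empty if $r$ is small. Suppose that it is empty. As $(\vartheta',\zeta',t')$ varies, the left-hand side of \eqref{lin} describes a weakly compact convex subset of $\mathcal H^s$ which misses the origin. By the Hahn--Banach theorem, there is $Y$ with $\|Y\|=1$ on which all these functionals are positive. Minimizing over $(\vartheta',\zeta',t')$, we get
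\[
\kappa\,\mathcal S(Y)+T\sum_j\la\Phi_j(\zeta),\tilde Y\ra_-<\mathcal Q(\vartheta,\zeta;Y).
\]
Together with \eqref{gap}, this gives
\[
c_1\osc(Y)+T\sum_j\la\Phi_j(\zeta),\tilde Y\ra_-\leq C_1r .
\]
If this happened along a sequence $r_i\to0$, Lemma \ref{limit} would produce $X\in\mathcal X$ with $T\sum_jG_j(X)_-\leq C_1$. This contradicts the choice of $T$, and the claim follows.

Fix such an $r$. The correspondence has a closed graph. Indeed, it suffices to test \eqref{lin} with smooth $Y$. There are finitely many vertices and faces, and the forces are weakly continuous in $\zeta$ by uniqueness and compactness.

A correspondence with closed graph and non-empty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point \cite{Fa}. At a fixed point, \eqref{lin} says that $\Phi(\vartheta,\zeta)+\sum_jt_j\Phi_j(\zeta)$ annihilates every $\tilde Y$. So it is zero, which is \eqref{balance}. The weights are non-negative, and those of the background faces are positive. After discarding the faces of weight zero, we have a network.
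\end{proof}

\subsection{Integer weights}
\begin{proof}[Proof of Theorem \ref{thmA}]
Let $v$ be smooth and not exceptional, and take the network just constructed. Its faces are smooth in the interior and of class $C^5$ up to the boundary. Since $\mathcal N>0$, and since $\kappa$ and $r$ may be taken small, the normals of the faces attached to a junction span its normal plane at every point.

We parametrize nearby configurations by normal fields $Y_\Gamma\in W^{2-1/q,q}$ along the junctions and functions $\psi_F\in W^{2,q}(F)$, subject to $\psi_F=Y_\Gamma\cdot\nu_F$ on $\partial F$. The face $F$ is moved by $\psi_F\nu_F$ plus a fixed linear tangential extension of the other component of $Y_\Gamma$. Since $q>m$, the equations \eqref{main} and \eqref{balance} define a $C^1$ map $\mathcal E_{v,\theta}$ with values in $\prod_FL^q\times\prod_\Gamma W^{1-1/q,q}$. Its derivative at the network is
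\begin{equation}\label{jac}
\Big(\Delta\psi_F+v\cdot\nabla\psi_F+\big(b_F-\nabla_{\nu_F}v\cdot\nu_F\big)\psi_F,\quad\sum_F\theta_F(\partial_{\tau_F}\psi_F)\nu_F+b_\Gamma Y_\Gamma\Big),
\end{equation}
where $b_F$ and $b_\Gamma$ are bounded curvature terms which do not involve derivatives of $v$.

Because the normals span, the matrix $\sum_F\theta_F\nu_F\otimes\nu_F$ is positive definite. This is the complementing condition of \cite{ADN} for the problem \eqref{jac}. It also gives $|Y_\Gamma|^2\leq C\sum_F\psi_F^2$ on $\Gamma$. By the trace inequality, the associated bilinear form, whose principal part is $\sum_F\theta_F\int|\nabla\psi_F|^2$, satisfies G\aa rding's inequality in $W^{1,2}$. Hence \eqref{jac} is Fredholm of index zero.

We now change $v$ so that \eqref{jac} becomes invertible. Let $Z$ be the union of the faces. Let $O\subset Z$ be the set of points, not on a junction, near which $Z$ is a smooth hypersurface. Then $\mathcal H^m(Z\setminus O)=0$. Indeed, a point of $Z\setminus O$ which is not on a junction lies on two faces with different germs. Transversal intersections are null sets. Near a tangency, the difference of the two graphs is a non-trivial solution of a linear elliptic equation, and its zero set is null by unique continuation.

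Let $0\leq\chi\leq1$ be smooth and compactly supported in $O$. Using a partition of unity and local signed distance functions $\varrho$, we add up fields of the form $\chi_i\,\varrho\nabla\varrho$. This gives a smooth field $w$ with
\[
w=0\quad\text{and}\quad\nabla_\nu w\cdot\nu=\chi\qquad\text{on }Z .
\]
The same network solves the problem for $v+tw$, and \eqref{jac} changes only by the term $-t\chi\psi_F$.

Choose $t_0$ so large that the bilinear form would be coercive with $\chi\equiv1$. By the H\"older and Sobolev inequalities, it is still coercive if $\chi=1$ outside a set of sufficiently small measure, and we fix such a $\chi$. Then the operator is invertible for $t=t_0$. By the analytic Fredholm theorem, it is invertible for all $t$ outside a discrete set. Thus there are fields $v_1=v+tw$, arbitrarily close to $v$ in $C^\infty$, for which the network is non-degenerate.

By the inverse function theorem, $\mathcal E_{v_1,\theta'}$ has a continuous local inverse on a fixed ball about zero, for all $\theta'$ close to $\theta$. Choose such a $\theta'$ with rational entries. For $v'\in W^{1,p}$ and a configuration $U$, let $h(U)$ be the normal component of $v'-v_1$ on the deformed faces. The trace inequality gives
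\[
\|h(U)\|_{L^q}\leq C\|v'-v_1\|_{W^{1,p}}
\]
uniformly for $U$ near zero in $C^1$. Approximating $v'$ by smooth fields, we see that $h$ is continuous from $C^1$ to $L^q$.

The embedding $W^{2,q}\subset C^1$ is compact. If $\|v'-v_1\|_{W^{1,p}}$ is small, Schauder's theorem therefore gives a fixed point of $U\mapsto\mathcal E_{v_1,\theta'}^{-1}(h(U),0)$. A fixed point argument of this kind was used for the Dirichlet problem in \cite{Ts}. The fixed point is a network for $v'$ with rational weights, and multiplication by a common denominator makes the weights integers.

Let $\mathcal U$ be the union of the $W^{1,p}$ neighborhoods of the fields $v_1$ obtained in this way. It is open. By Theorem \ref{thmC}, the fields $v_1$ are dense in $C^\infty$, and hence in $W^{1,p}$.
\end{proof}

\section{Concluding remarks}

The equations \eqref{trans} have a geometric meaning. The first says that the flow of $X$ preserves the transverse metric
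\[
|X|^{2/(n-2)}\big(g-\hat X\otimes\hat X\big),
\]
so that $X$ locally generates a Riemannian flow in the sense of \cite{Ca}. The field in Proposition \ref{torus} is of this kind, with $X=v$. An exceptional field may still admit solutions. For example, $v=0$ is exceptional on the round sphere, since every Killing field is an obstruction. It would be interesting to know whether every smooth field admits a solution when $M$ is simply connected.

The field $v$ was perturbed only to make the weights rational. We do not know whether integer weights can be achieved for every non-exceptional field. The case $n=2$ is not covered either, since the assumption $n\geq3$ is essential in Section 3 and in Lemma \ref{ribbon}.

Our solutions are singular along the junctions and wherever faces cross, and we have no bound on their area or multiplicity. It remains open whether a generic field admits a smooth embedded solution. It is also open whether a solution can be obtained as a limit of the Allen--Cahn equation with an advection term, as in \cite{TT}.

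\end{document}
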